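\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\WW}{\mathbb W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fv}{\mathfrak v}

\title{The sharp local constant in Waring's problem over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hardy and Littlewood showed that $4k$ summands suffice to remove every congruence obstruction in Waring's problem for $k$th powers. We prove that $(4+o(1))k$ summands suffice in every number field, uniformly in the field. The constant $4$ is best possible. We also give fields that need more than $4k$ summands, so the $o(1)$ cannot be deleted. The upper bound improves the uniform bounds $8k^5$ of Ramanujam and $O(k\log k)$ of Davidson, and answers Davidson's question of whether the logarithm is necessary. Together with his analytic theorem, it shows that for large $k$ the Waring number of every number field is at most $6.2163k$.
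\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The fourth power of an odd integer is $1$ modulo $16$, and the fourth power of an even integer is $0$. A multiple of $16$ therefore cannot be a sum of fewer than sixteen fourth powers unless all of them are even. The same happens modulo $4k$ whenever $k\ge4$ is a power of two. Hardy and Littlewood \cite{HL} showed that over $\ZZ$ nothing worse can occur.

Siegel \cite{Si44,Si45} extended Waring's problem to number fields. Here the $k$th powers need not generate the whole ring: every sum of squares in $\ZZ[i]$ has even imaginary part. For a ring $\cO$, we write $J_k(\cO)$ for the additive group generated by its $k$th powers.
\begin{itemize}
\item If $\cO$ is the ring of integers of a finite extension of $\QQ_p$, its \emph{width} $H(\cO,k)$ is the least $s$ such that every element of $J_k(\cO)$ equals $x_1^k+\dots+x_s^k$ with $x_i\in\cO$ and $x_1$ a unit.
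\item The \emph{local width} $H_K(k)$ of a number field $K$ is the largest width among its finite completions.
\end{itemize}
In this language, Hardy and Littlewood proved that $H_\QQ(k)\le4k$. In a highly ramified completion, $J_k(\cO)$ is a complicated subring of $\cO$, and one might fear that ramification produces much larger obstructions. This raises three questions.
\begin{itemize}
\item \emph{Order of growth:} Is $\sup_KH_K(k)$ at most linear in $k$?
\item \emph{The constant:} Is the constant $4$ asymptotically valid for all fields at once?
\item \emph{The exact bound:} Is $H_K(k)\le4k$ for every $K$ and $k$?
\end{itemize}
The first is left open in \cite{Da}. We answer all three. For the first two the answer is yes.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a $k(\varepsilon)$ such that
\[
H_K(k)\le(4+\varepsilon)k
\]
for all $k\ge k(\varepsilon)$ and all number fields $K$. Consequently
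\[
\limsup_{k\to\infty}\ \sup_K\frac{H_K(k)}{k}=4.
\]
\end{theorem}

For the third the answer is no (Theorem~\ref{thm:example}). Implied constants in this paper are absolute.

\subsection{Local-to-global for Waring's problem}
Let $G_K(k)$ be the least $s$ such that every totally positive $\nu\in J_k(\cO_K)$ of sufficiently large norm is a sum of at most $s$ $k$th powers of totally positive integers of $K$. Siegel's bound for $G_K(k)$ depended on the degree of $K$. This dependence was removed by work of Birch \cite{Bi61,Bi64} and Ramanujam \cite{Ra}, which gives
\begin{equation}\label{eq:BR}
G_K(k)\le\max\{2^k+1,\ 8k^5\}.
\end{equation}
The first entry comes from the circle method and the second from the local problem. In a recent preprint, Davidson made the first entry linear.

\begin{theorem}[{\cite[Theorem 1.1]{Da}}]\label{thm:davidson}
Let $C_1=6.216216302$. For all $k$ beyond a cutoff independent of $K$,
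\[
G_K(k)\le\max\{H_K(k),\ \lfloor C_1k-\sqrt k\rfloor\}.
\]
\end{theorem}

For the local entry he proved the uniform bound
\[
H_K(k)\ll k\Bigl(1+\max_{p\mid k}v_p(k)\Bigr)\ll k\log(2k).
\]
He obtained stronger conclusions under restrictions on the exponent or the ramification. For instance, $H_K(k)\le4k+O_K(1)$ for a fixed field, and the limiting coefficient $C_1$ holds uniformly for exponents that are large powers of a prime $p\ge5$. Theorem~\ref{thm:main} shows that for large $k$ the local entry is never the larger one. Using \eqref{eq:BR} for the finitely many remaining exponents, we obtain the following.

\begin{corollary}
There is an absolute constant $k_1$ such that $G_K(k)\le C_1k$ for all $k\ge k_1$ and all number fields $K$. In particular, $G_K(k)\ll k$ for all $k\ge2$ and all $K$.
\end{corollary}

This corollary is our only result that depends on \cite{Da}.

\subsection{Local results.}
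We find the best constant in each residue characteristic.

\begin{theorem*}[Theorem~\ref{thm:local}]
There is a function $\eta(k)\to0$ such that, for every prime $p$ and every finite extension of $\QQ_p$ with ring of integers $\cO$,
\[
H(\cO,k)\le
\begin{cases}
\bigl(\frac p{p-1}+\eta(k)\bigr)k&\text{if $p$ is odd,}\\
(4+\eta(k))k&\text{if $p=2$.}
\end{cases}
\]
\end{theorem*}

The constants are attained by $\ZZ_p$, with $k=(p-1)p^a$ and $a\ge2$, in representing $0$.

The proof replaces $\cO$ by the Witt vectors of $\FF_q[[t]]$, which account for all ramification indices simultaneously. There the $k$th powers become Teichm\"uller vectors. We show that their constant terms are the only expensive part of the problem: everything else costs $o(k)$ summands. There are two ingredients. First, we filter by powers of $p$ and use concentration of measure to show that all but boundedly many layers are cheap. Second, we show that the remaining layers could be expensive only if some additive character were very small on all the generators, and we exclude this by a density theorem in the Witt vectors of the perfect closure.

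Witt vectors were applied to Waring's problem in unramified rings by Voloch \cite{Vo}. The lifting and counting devices in Section~\ref{sec:background} are standard, and the Fourier argument in Section~\ref{sec:proof} is of Bogolyubov's type (see \cite[Chapter 4]{TV}).

\subsection{Fields that need more than $4k$ summands.}
It is expected that $G_\QQ(k)\le4k$ for every $k$. The analogous statement for number fields is false.

\begin{theorem*}[Theorem~\ref{thm:example}]
Let $j\ge5$, $k=4^j$, $e=2^{j+1}-1$ and $K=\QQ(2^{1/e})$. Then $H_K(k)\ge4k+1$ and $G_K(k)\ge4k+1$.
\end{theorem*}

\subsection{Paper structure.}
Section~\ref{sec:background} sets up the problem in Witt vectors. Sections~\ref{sec:layers} and~\ref{sec:characters} supply the two ingredients just described, and Section~\ref{sec:proof} combines them to prove Theorem~\ref{thm:main}. Section~\ref{sec:example}, which can be read independently, contains the examples. We close with some questions.

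\section{Background}\label{sec:background}

\subsection{Witt vectors}
We recall what we need from \cite[Chapter II]{Se}. Let $S$ be an $\FF_p$-algebra. We write $W(S)$ for its ring of Witt vectors, $V$ for the shift, and $W_n(S)=W(S)/V^nW(S)$. The Teichm\"uller map $a\mapsto[a]=(a,0,0,\dots)$ is multiplicative. We have $(a_0,a_1,\dots)=\sum_iV^i[a_i]$ and
\begin{align}
[a]\cdot(a_0,a_1,a_2,\dots)&=(aa_0,a^pa_1,a^{p^2}a_2,\dots),\label{eq:W1}\\
p\cdot(a_0,a_1,\dots)&=(0,a_0^p,a_1^p,\dots),\label{eq:W2}\\
V^i(w)\,V^i(w')&=p^i\,V^i(ww').\label{eq:W3}
\end{align}
For an ideal $\mathfrak s$ of $S$, the vectors with all coordinates in $\mathfrak s$ form an ideal $W_n(\mathfrak s)$, the kernel of $W_n(S)\to W_n(S/\mathfrak s)$. If $\mathfrak s^2=0$, addition in $W_n(\mathfrak s)$ is coordinatewise, and
\begin{equation}\label{eq:W4}
[y(1+z)]-[y]=(yz,\ y^pz,\ y^{p^2}z,\dots)\qquad(y\in S,\ z\in\mathfrak s).
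\end{equation}
Indeed, over the torsion-free ring $\ZZ[z]/(z^2)$, both $[1+z]-1$ and $(z,z,\dots)$ have ghost components $p^iz$. So they are equal, and \eqref{eq:W4} follows from \eqref{eq:W1}.

If $S$ is perfect, then $W(S)$ is torsion-free and $p$-adically complete, and $V^i[a]=p^i[a^{1/p^i}]$.

\subsection{Sums of Teichm\"uller vectors}\label{sec:model}
Let $q=p^f$, let $k_0$ be a positive integer prime to $p$, and put $k_n=k_0p^{n-1}$ for $n\ge1$. Let $\Lambda=\FF_q[[t]]$, with valuation $v(t)=1$. Let $\mu$ be the group of $k_0$th powers in $\FF_q^\times$, let $\zeta$ generate it, and let $f_0=[\FF_p(\zeta):\FF_p]$. Since $q-1\le k_0(p^{f_0}-1)$, we have
\begin{equation}\label{eq:f}
f\le f_0L,\qquad\text{where }L=1+\log_2k_0.
\end{equation}
The $k_0$th powers in $\Lambda$ form the monoid
\[
\cM=\{0\}\cup\bigcup_{i\ge0}t^{ik_0}\mu\,(1+t\Lambda).
\]
Let $R_n\subset W_n(\Lambda)$ be the ring spanned additively by the $[y]$ with $y\in\cM$. Setting $t=0$ gives a ring endomorphism $\epsilon$ of $W_n(\Lambda)$ that preserves $R_n$. Hence $R_n=\epsilon(R_n)\oplus I_n$, where the ideal $I_n=R_n\cap\ker\epsilon$ is spanned by
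\[
X=\{[y]-[y(0)]:y\in\cM\}.
\]
We write $\Sigma_s$ for the set of sums of at most $s$ elements of $X$; the value of $n$ will be clear from the context. Let $\sigma_n$ be the least $s$ with $\Sigma_s=I_n$. Most of the paper is the proof of the following statement.

\begin{theorem}\label{thm:model}
We have $\sigma_n=o(k_n)$ as $k_n\to\infty$, uniformly in $q$, $k_0$ and $n$.
\end{theorem}

\subsection{Two facts about sumsets}

\begin{lemma}[Tornheim \cite{To}]\label{lem:tornheim}
In a finite field, every sum of $k_0$th powers is a sum of at most $k_0$ of them.
\end{lemma}

\begin{proof}
The nonzero sums of at most $s$ such powers form a union of cosets of a multiplicative subgroup of index at most $k_0$. This union grows strictly with $s$ until it stabilizes.
\end{proof}

\begin{lemma}\label{lem:concentration}
Two subsets of $\FF_p^D$, each of density at least $\delta$, contain points at Hamming distance at most $\sqrt{2D\log(1/\delta)}$.
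\end{lemma}

\begin{proof}
Let $F$ be the distance to the first set. Changing one coordinate changes $F$ by at most $1$. By the bounded differences inequality \cite{Mc}, each of the events $F\le\mathbb EF-s$ and $F\ge\mathbb EF+s$ has probability at most $\exp(-2s^2/D)$. Put $s_0=\sqrt{D\log(1/\delta)/2}$. The first bound gives $\mathbb EF\le s_0$. The second gives $F\le\mathbb EF+s_0$ somewhere on the second set.
\end{proof}

\subsection{Hensel lifting}

\begin{lemma}\label{lem:hensel}
There is an integer $c_n$ with
\begin{equation}\label{eq:c}
1\le c_n\le8p^{n-1-f_0}+1\le5p^{n-1},
\end{equation}
and with $c_n=1$ if $f_0\ge n$, such that $\Sigma_n$ contains a coset of $\fd_n:=W_n(t^{c_n}\Lambda)$. In particular, $\fd_n\subset\Sigma_n-\Sigma_n\subset I_n$.
\end{lemma}

\begin{proof}
Put $\gamma=\zeta(1+t)$. For $i<j$, the valuation of $\gamma^{p^j}-\gamma^{p^i}$ is $p^i$ if $f_0\mid j-i$ and is $0$ otherwise. So the Vandermonde determinant $\det(\gamma^{jp^i})_{0\le i,j<n}$ has valuation
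\[
\Delta=\sum_{l\ge1}\ \sum_{0\le i\le n-1-lf_0}p^i\le4p^{n-1-f_0},
\]
and $\Delta=0$ if $f_0\ge n$. Take $c_n=2\Delta+1$.

Let $w\in\sum_{j<n}[\gamma^j]+\fd_n$. Suppose we have $y_j\equiv\gamma^j\pmod{t^{\Delta+1}}$ such that
\[
w-\sum_j[y_j]=(a_0,\dots,a_{n-1})\in W_n(t^b\Lambda),\qquad b\ge c_n.
\]
This holds initially with $y_j=\gamma^j$. The determinant of $(y_j^{p^i})$ still has valuation $\Delta$, so there are $z_j\in t^{b-\Delta}\Lambda$ with $\sum_jy_j^{p^i}z_j=a_i$ for all $i$. Replace $y_j$ by $y_j(1+z_j)$. This preserves the congruence modulo $t^{\Delta+1}$, and by \eqref{eq:W4} it replaces $b$ by $2(b-\Delta)>b$. In the limit, $w=\sum_j[y_j]$ with $y_j\in\zeta^j(1+t\Lambda)$. Thus $w-\sum_j[\zeta^j]\in\Sigma_n$.
\end{proof}

We will use this as follows: if $\Sigma_s+\fd_n=I_n$, then $\Sigma_{s+n}=I_n$. The same holds modulo $pI_n$.

\section{The cost of a layer}\label{sec:layers}

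Let $\lambda_n$ be the least $s$ with $\Sigma_s+pI_n=I_n$. In this section we show that the ratios $\lambda_n/k_n$ are dominated by a summable sequence that does not depend on $q$ or $k_0$.

\subsection{Basic bounds}

\begin{lemma}\label{lem:layers}
For $0\le J\le n$, we have $I_n=\Sigma_s+p^{n-J}I_n$, where
\[
s=\sum_{J<m\le n}p^{n-m}\lambda_m=k_n\sum_{J<m\le n}\frac{\lambda_m}{k_m}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:W2}, multiplication by $p^{n-m}$ on $I_n$ factors through the surjection $I_n\to I_m$. So every element of $p^{n-m}I_n$ is congruent modulo $p^{n-m+1}I_n$ to $p^{n-m}$ times an element of $\Sigma_{\lambda_m}$. Apply this for $m=n,n-1,\dots,J+1$.
\end{proof}

\begin{lemma}\label{lem:crude}
We have
\[
\frac{\lambda_n}{k_n}\le\frac n{k_n}+\frac{8nL}{\max(p,k_0)}\le9n,
\qquad\text{and}\qquad\sigma_n\le9n^2k_n.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:f}, \eqref{eq:c} and the inequality $f_0p^{-f_0}\le1/p$, the $\FF_p$-space $I_n/(pI_n+\fd_n)$ has dimension at most
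\[
fn(c_n-1)\le8nLp^{n-2}.
\]
Choose a basis from $X$. A scalar multiple of a basis vector $x$ is a sum of fewer than $p$ copies of $x$. By Lemma~\ref{lem:tornheim} for $\FF_p$, it is also a sum of at most $k_0$ elements $[a]x\in X$ with $a\in(\FF_p^\times)^{k_0}$. Hence $\lambda_n\le n+8n\min(p,k_0)Lp^{n-2}$, which is the first inequality. The second holds because $L\le k_0$. The bound for $\sigma_n$ is Lemma~\ref{lem:layers} with $J=0$.
\end{proof}

\subsection{A summable bound}

\begin{proposition}\label{prop:summable}
There is an absolute constant $n_0$ such that $\lambda_n\le k_n/n^2$ for all $n\ge n_0$.
\end{proposition}

\begin{proof}
If $\max(p,k_0)\ge n^4$, this follows from Lemma~\ref{lem:crude}. If $f_0\ge n$, then $\lambda_n\le n$ by Lemma~\ref{lem:hensel}. So we may assume that $p,k_0<n^4$ and, by \eqref{eq:f}, that $f\le n^2$.

Write $W=W_n(\Lambda)$, and drop the subscript from $R_n$, $I_n$ and $\fd_n$. Put
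\[
d=\lceil(\log n)^2\rceil,\qquad N=5k_0p^d,
\]
\[
\fb=[t^N]I+\fd,\qquad\fe=[t^N]W+p^dW+\fd.
\]
Since $t^N\in\cM$, we have $\fb\subset I\cap\fe$. We show that $\fb$ is cheap to cover, that $\fe/\fb$ is small, and that $I$ is very cheap to cover modulo $\fe$. Concentration of measure then bridges the gap between $\fb$ and $\fe$.

\smallskip\noindent\textbf{Step 1: covering $\fb$.}
By \eqref{eq:W1} and \eqref{eq:c}, we have $[t^N]V^{n-d}W\subset\fd$. Every element of $I$ is a sum of $\sigma_{n-d}$ elements of $X$ modulo $V^{n-d}W$. For $x=[y]-[y(0)]\in X$, the product $[t^N]x=[t^Ny]-[t^Ny(0)]$ is a difference of two elements of $X$, so it lies in $\Sigma_p+pI$. Therefore
\begin{equation}\label{eq:step1}
\fb\subset\Sigma_{p\sigma_{n-d}}+pI+\fd.
\end{equation}

\smallskip\noindent\textbf{Step 2: the size of $\fe/\fb$.}
The image of $[t^N]W$ in $\fe/\fb$ is a quotient of $W_{n-d}(\Lambda)/I_{n-d}$, whose order is at most $q^{nc_{n-d}}$. By \eqref{eq:W2}, we have $p^dw\in\fd$ whenever $w\in W_n(t^{5p^{n-d}}\Lambda)$. So the image of $p^dW$ has order at most $q^{5np^{n-d}}$. Hence
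\begin{equation}\label{eq:step2}
|\fe/\fb|\le p^\ell,\qquad\ell=10fnp^{n-d}.
\end{equation}

\smallskip\noindent\textbf{Step 3: covering $I$ modulo $\fe$.}
Let $U=1+t^{Np^d}\Lambda$. For $u\in U$, equation \eqref{eq:W1} gives
\[
[u]-1\in W_n(t^{Np^d}\Lambda)\subset[t^N]W+V^dW.
\]
By \eqref{eq:W3}, a product of two such elements lies in $\fe$. Thus $u\mapsto[u]-1$ is a homomorphism from $U$ to the additive group of $W/\fe$.

Let $\cM_0\subset\cM$ be the monoid generated by $\zeta$, $t^{k_0}$ and the elements $1+\beta t^a$, where $1\le a<Np^d$ and $\beta$ runs over a basis of $\FF_q/\FF_p$. It has $b\le fNp^d+2$ generators, and $\cM\setminus\{0\}=\cM_0U$. Let $\mathcal R$ be the subring of the finite ring $W/\fe$ spanned by the $[y]$ with $y\in\cM_0$.

We claim that the additive group of $\mathcal R$ has few generators. Let $\fv$ be the intersection of $\mathcal R$ with the image of $VW$. Then $\fv^{d+1}=0$ by \eqref{eq:W3}, and $\mathcal R/\fv$ is an $\FF_p$-space of dimension $h\le fN$. Lift a basis of it to $e_1=1,e_2,\dots,e_h\in\mathcal R$. For each $e_i$ and each of the $b$ ring generators $g$, the product $ge_i$ differs from an integer combination of the $e_j$ by an element of $\fv$. These $hb$ differences and $p$ generate $\fv$ as an ideal, because the quotient by them is already spanned over $\FF_p$ by the $e_j$. So $\fv^i/\fv^{i+1}$ has at most $h(hb+1)^i$ additive generators, and $\mathcal R$ has
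\[
\rho\le(d+1)h(hb+1)^d=\exp\bigl(O((\log n)^5)\bigr)
\]
additive generators. As $\mathcal R$ is a finite $p$-group, we may take these to be $[y_1],\dots,[y_\rho]$ with $y_i\in\cM_0$.

If $y\in\cM_0$ and $[y]\equiv\sum m_i[y_i]\pmod\fe$, then for $u\in U$ we have
\[
[yu]\equiv\sum m_i[y_i]+\sum[y_i]\bigl([u^{m_i}]-1\bigr)\pmod\fe.
\]
By the homomorphism property, every element of $R$ is therefore congruent modulo $\fe$ to an expression $\sum m_i'[y_i]+\sum[y_iu_i]$ with $m_i'\in\ZZ$ and $u_i\in U$. Apply $1-\epsilon$, which preserves $\fe$, and reduce the $m_i'$ modulo $p$. This gives
\begin{equation}\label{eq:step3}
I=\Sigma_{p\rho}+pI+(I\cap\fe).
\end{equation}

\smallskip\noindent\textbf{Step 4: concentration.}
Choose a basis of $I/(pI+\fb)$ from $X$, and so identify this space with $\FF_p^D$, where $D\le5fnp^n$. By \eqref{eq:step2} and \eqref{eq:step3}, the image $S$ of $\Sigma_{p\rho}$ has density at least $p^{-\ell}$. Given $z\in\FF_p^D$, apply Lemma~\ref{lem:concentration} to $S$ and $z-S$. It shows that $z$ is a sum of two elements of $S$ and at most $\sqrt{2D\ell\log p}$ multiples of basis vectors. With \eqref{eq:step1} and Lemmas~\ref{lem:hensel} and~\ref{lem:crude}, we obtain
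\[
\lambda_n\le2p\rho+p\sqrt{2D\ell\log p}+p\sigma_{n-d}+n
\le\exp\bigl(O((\log n)^5)\bigr)+n^{O(1)}p^{n-d/2}.
\]
Since $p<n^4$ and $2^{d/2}$ grows faster than any power of $n$, this is at most $p^{n-1}/n^2$ for large $n$.
\end{proof}

Combining this with Lemma~\ref{lem:layers}, we get
\begin{equation}\label{eq:tail}
I_n=\Sigma_{k_n/J}+p^{n-J}I_n\qquad(n_0\le J\le n).
\end{equation}

\section{Characters with small values}\label{sec:characters}

Write $\|\cdot\|$ for the distance to $0$ in $\RR/\ZZ$. A nonzero character $\chi$ of $I_n$ with $\|\chi(x)\|=O(1/k_n)$ on $X$ would force $\sigma_n\gg k_n$. In this section we rule out such characters when $q$ and $k_0$ are fixed.

\subsection{A density theorem}
Let $\Lambda_\infty=\bigcup_i\Lambda^{1/p^i}$ be the perfect closure of $\Lambda$, and let $\WW=W(\Lambda_\infty)$. Then $W(\Lambda)\cap p^j\WW=V^jW(\Lambda)$. Let $\cB$ be the $p$-adic closure in $\WW[1/p]$ of the $\QQ$-span of the $[y]$ with $y\in\cM$. It is a $\QQ_p$-algebra.

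\begin{proposition}\label{prop:density}
If $z\in\Lambda_\infty$ and $v(z)>0$, then $[1+z]$ and $[z]$ lie in $\cB$.
\end{proposition}

\begin{proof}
All exponents of $t$ below lie in $\ZZ[1/p]$. Let $P(r,j)$ be the statement
\[
[t^r]\WW\subset\cB+p^j\WW.
\]
To verify it, it is enough to treat the elements $[a]$ with $v(a)\ge r$. We also note that $[1+z]-1$ has first coordinate $z$ and all coordinates in $z\Lambda_\infty$. Hence
\begin{equation}\label{eq:expand}
[1+z]-1=[z]+pu,\qquad u\in[z^{1/p}]\WW+p\WW.
\end{equation}

\smallskip\noindent\textbf{Step 1: $P(5,1)$ holds.}
Let $v(a)\ge5$, and choose $i$ with $a^{p^i}\in\Lambda$. By \eqref{eq:c}, the image of $p^i[a]=V^i[a^{p^i}]$ in $W_{i+1}(\Lambda)$ lies in $\fd_{i+1}\subset R_{i+1}$. So $p^i[a]\in\cB+p^{i+1}\WW$, and we divide by $p^i$.

\smallskip\noindent\textbf{Step 2: $P(r,j)$ and $P(r',j')$ imply $P(r+r',j+j')$.}
Let $a\in[t^r]\WW$ and $a'=[t^{r'}]$. Write $a=x+p^jw$ and $a'=x'+p^{j'}w'$, with $x,x'\in\cB$ and $w,w'\in\WW$. Then
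\[
aa'=xx'+p^jwa'+p^{j'}w'a-p^{j+j'}ww'.
\]
Now apply the hypotheses to $wa'$ and $w'a$.

\smallskip\noindent\textbf{Step 3: if $P(r_0,j_0)$ holds and $v(z)>r_0/j_0$, then $[1+z]\in\cB$.}
Put $\alpha=j_0/r_0$. For real $\theta$, let $\mathcal F^\theta$ be the sum of the groups $p^i[t^r]\WW$ with $i\in\ZZ$, $r\ge0$ and $i+\alpha r\ge\theta$. Then $\mathcal F^\theta\mathcal F^{\theta'}\subset\mathcal F^{\theta+\theta'}$. Step 2 gives $P(r,j_0\lfloor r/r_0\rfloor)$, and so
\begin{equation}\label{eq:filtration}
\mathcal F^\theta\subset\cB+p^{\lfloor\theta\rfloor-j_0}\WW.
\end{equation}

Since $1+z^{p^i}\in\cM$ for large $i$, we may assume by descending induction that $[1+z^p]\in\cB$. Put $y=[1+z]-1$. By \eqref{eq:expand}, we have $y\in\mathcal F^\omega$, where
\[
\omega=\min\{\alpha v(z),\ 1+\alpha v(z)/p,\ 2\}>1.
\]
Give the monomial $p^iy^m$ the weight $i+m\omega$. The element
\[
y^*=\frac{(1+y)^p-1}{p}=\frac{[1+z^p]-1}{p}
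\]
lies in $\cB$, and $y^*-y$ is an integer combination of monomials of weight at least $2\omega-1$. Therefore a monomial $p^iy^m$ of weight $\theta$ differs from $p^i(y^*)^m\in\cB$ by an integer combination of monomials of weight at least $\theta+(\omega-1)$. Iterating, we find that $y\in\cB+\mathcal F^\theta$ for every $\theta$. As $\cB$ is closed, \eqref{eq:filtration} gives $y\in\cB$.

\smallskip\noindent\textbf{Step 4: lowering the valuation.}
Call $r>0$ \emph{good} if $[1+z]\in\cB$ whenever $v(z)\ge r$. By Steps 1 and 3, the number $6$ is good. Let $r$ be good. Then \eqref{eq:expand} gives $P(r,1)$, and hence $P(ir,i)$ for all $i\ge1$. For $v(z)\ge r$, raising \eqref{eq:expand} to the $p$th power gives
\[
([1+z]-1)^p=[z^p]+\sum_{i=1}^{p-1}\binom pip^iu^i[z]^{p-i}+p^pu^p.
\]
The left side lies in $\cB$. The $i$th term of the sum lies in $p^{i+1}[t^{(p-i)r}]\WW\subset\cB+p^{p+1}\WW$. The last term also lies in $\cB+p^{p+1}\WW$, because $u^p\in[t^r]\WW+p\WW$. Since $\Lambda_\infty$ is perfect, this proves $P(pr,p+1)$.

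By Step 3, every $r'>pr/(p+1)$ is good. So the infimum of the good numbers is $0$, which proves the assertion about $[1+z]$. Finally,
\[
[z]=\lim_{i\to\infty}\bigl([1+z^{1/p^i}]-1\bigr)^{p^i}\in\cB.\qedhere
\]
\end{proof}

\subsection{Excluding small characters}

\begin{proposition}\label{prop:characters}
Fix $q$, $k_0$ and $M\ge1$. If $n$ is sufficiently large, then for every nonzero homomorphism $\chi:I_n\to\RR/\ZZ$ there is an $x\in X$ with $\|\chi(x)\|>M/p^n$.
\end{proposition}

\begin{proof}
Suppose this fails for infinitely many $n$, and let $\chi$ be a counterexample with $n$ large. Since $p^nI_n=0$, we can write
\[
\chi\bigl([y]-[y(0)]\bigr)=\phi_n(y)/p^n,\qquad\phi_n:\cM\to\ZZ\cap[-M,M].
\]
The function $\phi_n$ is nonzero and vanishes on constants. Extend both $\phi_n$ and $y\mapsto[y]$ linearly to the monoid ring $\ZZ[\cM]$. If $[r]\in V^jW(\Lambda)$ with $j\le n$, then $p^{n-j}(1-\epsilon)[r]=0$ in $W_n(\Lambda)$. Hence
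\begin{equation}\label{eq:lipschitz}
[r]\in V^jW(\Lambda)\quad\Longrightarrow\quad p^j\mid\phi_n(r)\qquad(r\in\ZZ[\cM],\ j\le n).
\end{equation}

Fix $j$ with $p^j>6jM$, and put $c=c_j$. By \eqref{eq:lipschitz}, $\phi_n/p^j$ defines a homomorphism $R_j\to\RR/\ZZ$. It maps $\fd_j\subset\Sigma_j-\Sigma_j$ to a subgroup of $\RR/\ZZ$ contained in $(-1/3,1/3)$, which must be trivial. If $y\equiv y'\pmod{t^c}$, then $[y]-[y']\in\fd_j$. So $\phi_n(y)\equiv\phi_n(y')\pmod{p^j}$, and therefore $\phi_n(y)=\phi_n(y')$.

There are thus only finitely many possibilities for $\phi_n$, and one function $\phi$ occurs for infinitely many $n$. It satisfies the implication in \eqref{eq:lipschitz} for every $j$. Consequently $[r]\mapsto\phi(r)$ is well defined and $p$-adically bounded on the $\QQ$-span of the $[y]$. It extends to a continuous linear functional $\phi:\cB\to\QQ_p$.

Let $\mathfrak k=\{b\in\cB:\phi(b\cB)=0\}$. This is a closed ideal, and it contains $[y]-[y']$ whenever $y,y'\in\cM$ are congruent modulo $t^c$. The algebra $\mathcal A=\cB/\mathfrak k$ therefore has a dense subspace of finite dimension, so it is itself finite-dimensional over $\QQ_p$.

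Let $y\in\cM$ be a nonunit. Then $[y]$ is nilpotent in $\mathcal A$. By Proposition~\ref{prop:density} it has a $p^i$th root in $\mathcal A$ for every $i$, and these roots are nilpotent as well. Taking $p^i\ge\dim\mathcal A$ shows that $[y]=0$ in $\mathcal A$.

Next let $g\in1+t\Lambda$. Then $[g]$ has $p$-power order in $\mathcal A^\times$, and again it has a $p^i$th root for every $i$. The torsion subgroup of $\mathcal A^\times$ is finite, because it injects into the product of the residue fields of $\mathcal A$, which are finite extensions of $\QQ_p$. Hence $[g]=1$ in $\mathcal A$.

We have shown that $[y]=[y(0)]$ in $\mathcal A$ for every $y\in\cM$. So $\phi(y)=\phi(y(0))=0$ for every $y$, a contradiction.
\end{proof}

\section{An upper bound for the local width}\label{sec:proof}

\subsection{Combining the two estimates: proof of Theorem~\ref{thm:model}}
Take any sequence of triples $(q,k_0,n)$ with $k:=k_n\to\infty$. It suffices to find a subsequence along which $\sigma_n/k\to0$. Note that $n\le1+\log_2k$. After passing to a subsequence, we are in one of three cases.

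\smallskip\noindent\textbf{Case I: $\max(p,k_0)\to\infty$.}
If $p\ge11$, then $c_n\le p^{n-1}$, so $p^{n-1}I_n\subset\fd_n$ by \eqref{eq:W2}. Lemmas~\ref{lem:hensel} and~\ref{lem:layers} therefore give
\[
\frac{\sigma_n}k\le\frac nk+\sum_{m=m_1}^n\frac{\lambda_m}{k_m},
\]
where $m_1=2$ if $p\ge11$ and $m_1=1$ otherwise. Passing to a further subsequence, we may take $m_1$ constant. For each fixed $m\ge m_1$ we have $k_m\to\infty$, so $\lambda_m/k_m\to0$ by Lemma~\ref{lem:crude}. By Proposition~\ref{prop:summable} and dominated convergence, the sum tends to $0$.

\smallskip\noindent\textbf{Case II: $p$ and $k_0$ are constant, and $f\to\infty$.}
Then $n\to\infty$, and $f_0\to\infty$ by \eqref{eq:f}. Fix $J\ge n_0$. By \eqref{eq:c}, eventually $c_n\le p^{n-J}$, so that $p^{n-J}I_n\subset\fd_n$. Then \eqref{eq:tail} gives $\sigma_n\le n+k/J$, and $J$ is arbitrary.

\smallskip\noindent\textbf{Case III: $q$ and $k_0$ are constant.}
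Again $n\to\infty$. Fix $J\ge n_0$ and $M\ge1$. Let $\Gamma=I_n/\fd_n$, and let $T$ be the order of $p^{n-J}\Gamma$. By \eqref{eq:W2} and \eqref{eq:c}, the class of $p^{n-J}w$ modulo $\fd_n$ depends only on the image of $w$ in $W_J(\Lambda/t^{5p^J})$. So $T\le q^{5Jp^J}$, a bound independent of $n$ and $M$.

By \eqref{eq:tail}, the image of $\Sigma_{k/J}$ contains a set $S$ of coset representatives for $p^{n-J}\Gamma$ in $\Gamma$. For $\chi\in\operatorname{Hom}(\Gamma,\RR/\ZZ)$, let $\widehat S(\chi)$ be the mean of $e^{2\pi i\chi(s)}$ over $s\in S$. Parseval's identity gives $\sum_\chi|\widehat S(\chi)|^2=T$. So the set
\[
\Omega=\{\chi\ne0:|\widehat S(\chi)|\ge1/(2T)\}
\]
has at most $4T^3$ elements. For large $n$, Proposition~\ref{prop:characters} provides for each $\chi\in\Omega$ an $x_\chi\in X$ with $\|\chi(x_\chi)\|>M/p^n$. With $Q=\lceil2Tp^n/M\rceil$, we have
\[
\Bigl|\frac1Q\sum_{m=0}^{Q-1}e^{2\pi im\chi(x_\chi)}\Bigr|\le\frac1{2Q\|\chi(x_\chi)\|}\le\frac1{4T}.
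\]

Consider the random element
\[
Z=s_1+s_2+s_3+\sum_{\chi\in\Omega}m_\chi x_\chi\in\Gamma,
\]
where the $s_i\in S$ and the $m_\chi\in\{0,\dots,Q-1\}$ are uniform and independent. For every $\chi\ne0$, whether or not it lies in $\Omega$, we have
\[
\bigl|\mathbb E\,e^{2\pi i\chi(Z)}\bigr|\le\frac{|\widehat S(\chi)|^2}{2T}.
\]
These bounds sum to at most $1/2$. By Fourier inversion, $Z$ takes every value in $\Gamma$ with positive probability. Hence
\[
\sigma_n\le n+\frac{3k}J+\frac{8T^4p^n}M,
\qquad\text{so}\qquad
\limsup_{n\to\infty}\frac{\sigma_n}k\le\frac3J+\frac{8p\,q^{20Jp^J}}M.
\]
Let $M\to\infty$ and then $J\to\infty$. \qed

\subsection{Returning to local fields}

\begin{theorem}\label{thm:local}
There is a function $\eta(k)\to0$ such that, for every prime $p$ and every finite extension of $\QQ_p$ with ring of integers $\cO$, we have $H(\cO,k)\le(\frac p{p-1}+\eta(k))k$ if $p$ is odd, and $H(\cO,k)\le(4+\eta(k))k$ if $p=2$.
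\end{theorem}

\begin{proof}
Let $\FF_q$ be the residue field and $e$ the ramification index. Write $k=k_0p^{n-1}$ with $p\nmid k_0$. The ring $\epsilon(R_n)$ lies in $W_n(\FF_p(\zeta))$. Applying Lemma~\ref{lem:tornheim} to one $p$-adic digit at a time, we see that each of its elements is a sum of at most $k_0(1+p+\dots+p^{n-1})$ vectors $[a]$ with $a\in\mu$. Given $r\in R_n$, write $(1-\epsilon)r$ as a sum of $\sigma_n$ terms $[y_i]-[y_i(0)]$. Then $r-\sum[y_i]\in\epsilon(R_n)$. So every element of $R_n$ is a sum of
\[
s=\Bigl\lfloor\frac p{p-1}k\Bigr\rfloor+\sigma_n
\]
vectors $[y]$ with $y\in\cM$.

The last ghost component $(a_i)\mapsto\sum_ip^ia_i^{p^{n-1-i}}$ induces a ring homomorphism $W_n(\cO/p)\to\cO/p^n$. Compose it with the map induced by a surjection $\Lambda\to\cO/p\cong\FF_q[t]/(t^e)$. The composite sends $\{[y]:y\in\cM\}$ onto the set of $k$th powers in $\cO/p^n$. Hence every element of $J_k(\cO)$ is congruent modulo $p^n$ to a sum of $s$ $k$th powers.

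Suppose that $p$ is odd or $n=1$. Then every element of $1+p^n\cO$ is the $k$th power of a unit. Given $\nu\in J_k(\cO)$, represent $\nu-1$ modulo $p^n$ and absorb the error in the summand $1$. This gives $H(\cO,k)\le s+1$.

Suppose now that $p=2$ and $n\ge2$. By Hensel's lemma, $E=\{z+z^2:z\in\cO\}$ is the full preimage of the corresponding subset of $\FF_q$, so it is a subgroup of index $2$ in $\cO$. The set $1+4E$ consists of the squares $(1+2z)^2$. For $i\ge2$, squaring maps $1+2^i\cO$ bijectively onto $1+2^{i+1}\cO$, and it sends $1+2^ia$ to $1+2^{i+1}a'$ with $a'\equiv a\pmod2$. So $1+2^nE$ consists of $k$th powers of units.

In the finite group $J_k(\cO)/2^nE$, the sums of $s$ powers fill at least half of the elements. If they do not fill the group, the sums of $s+1$ powers form a strictly larger set. By the pigeonhole principle, $2s+1$ powers fill the group. Representing $\nu-1$ as before gives $H(\cO,k)\le2s+2\le4k+2\sigma_n+2$.

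In both cases Theorem~\ref{thm:model} completes the proof.
\end{proof}

Theorem~\ref{thm:main} follows by taking the maximum over the completions of $K$. The lower bound for the limit superior comes from $\ZZ_2$.

\section{Explicit examples}\label{sec:example}

For a field to need more than $4k$ summands, it should be ramified enough that a single $k$th power no longer absorbs all errors, but not so ramified that the obstruction modulo $4k$ disappears. A ramification index near $2\sqrt k$ achieves both.

\begin{theorem}\label{thm:example}
Let $j\ge5$, $k=4^j$, $e=2^{j+1}-1$ and $K=\QQ(2^{1/e})$. Then $H_K(k)\ge4k+1$ and $G_K(k)\ge4k+1$.
\end{theorem}

\begin{proof}
Let $\pi=2^{1/e}$ and $\cO=\ZZ_2[\pi]$. Normalize the valuation by $v(\pi)=1$, and put $B=v(2k)=(2j+1)e$. Congruences in this proof are modulo $\pi^{B+1}$. Since $j\ge5$, we have $k>B$, so the $k$th power of a nonunit is congruent to $0$.

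Let $x$ be a unit and $a=v(x-1)$, which is positive because the residue field is $\FF_2$. Then $v(x^2-1)=\min(2a,a+e)$ if $a\ne e$, and $v(x^2-1)>2e$ if $a=e$. It follows that $x^k\equiv1$ when $a\ge e$. When $a<e$, there is a unique $h$ with $e<2^ha<2e$, because $e$ is odd. It satisfies $1\le h\le j+1$, and
\begin{equation}\label{eq:valuation}
v(x^k-1)=2^ha+(2j-h)e.
\end{equation}
We record three consequences.
\begin{enumerate}
\item If $a=1$, then $v(x^k-1)=je+1$. If $a\ge2$, then $v(x^k-1)>(j+1)e$.
\item The number \eqref{eq:valuation} is never divisible by $e$.
\item The number \eqref{eq:valuation} never equals $2je+2$. That would require $2^ha=he+2$, which fails by parity if $h=1$ and by size if $h\ge2$.
\end{enumerate}

Put $g=(1+\pi)^k$ and $\xi=(g-1)^2$. Then $v(\xi)=2je+2<B$ and $2\xi\equiv0$. If $a=1$, then $v(x^k-g)>(j+1)e$, by (1) applied to $x/(1+\pi)$. So for any units $x$ and $y$, the product $(x^k-1)(y^k-1)$ is congruent to $0$ or $\xi$. The identity
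\[
(x^k-1)+(y^k-1)=\bigl((xy)^k-1\bigr)-(x^k-1)(y^k-1)
\]
now shows that the classes $x^k-1$ and $x^k-1+\xi$, with $x\in\cO^\times$, form an additive subgroup $\mathcal I$ of $\cO/\pi^{B+1}$. By (2) and (3), no nonzero element of $\mathcal I$ has valuation divisible by $e$. Hence a rational integer whose class lies in $\mathcal I$ is divisible by $4k$.

Consider $\nu=1+\xi=g^2-2g+2\in J_k(\cO_K)$. Suppose $\nu$ is congruent to a sum of $k$th powers, of which exactly $s$ are units. Then $s-1\in\mathcal I$, so $4k\mid s-1$. If $s=1$, then $x^k-1\equiv\xi$ for some unit $x$, contrary to (3). Therefore $s\ge4k+1$, and $H_K(k)\ge4k+1$.

The same argument applies to $\nu+4km$ for every $m\in\ZZ$. For large $m$, these elements of $J_k(\cO_K)$ are totally positive and have arbitrarily large norm. So $G_K(k)\ge4k+1$ as well.
\end{proof}

\section{Open questions}

\begin{enumerate}
\item How fast does $\eta(k)$ tend to $0$? Our proof of Proposition~\ref{prop:characters} gives no explicit rate. Is there a power saving?
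\item Is $\sup_KH_K(k)-4k$ unbounded as $k$ runs over the powers of two?
\item What is the least $k$ for which some number field has $H_K(k)>4k$? By Theorem~\ref{thm:example}, it is at most $1024$.
\end{enumerate}

\end{document}
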